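# Ghost-free cosmology in Schrödinger-type $f(Q,T)$ gravity: sharp limits on smooth evolution and an oscillating route from inflation to ΛCDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrödinger-type $f(Q,T)$ gravity was recently proposed, on the basis of background solutions, as a description of both inflation and the late Universe. We derive its conditions for the absence of ghosts and gradient instabilities for arbitrary $f$, and find that the models studied so far violate them. We then determine what the theory can do when they hold. For every $f$, smooth inflation with $\epsilon=-\dot H/H^2\le0.1$ that is followed by a standard era lasts less than $3.2$ e-folds. Some bound holds whenever $\epsilon\le\epsilon_0<(6-\sqrt6)/5$, and exact self-accelerating solutions of $f\propto Q^n$ show that this threshold is sharp. The simplest model, $f=\alpha Q+\text{const}$, nevertheless contains the standard cosmic history. Its Lagrange multiplier rebounds from the edge of the ghost-free region. The resulting weak solutions approximate every flat general relativistic cosmology with $\rho-3p>0$, including warm inflation with an inflaton. With radiation, dust and vacuum energy, ΛCDM is a global attractor, and the variation of $G$ decays as $a^{-3/2}(\rho-3p)^{-1/4}$. The rebounds are integrable singularities of the physical metric. We prove that for separable $f$ smooth solutions cannot achieve the same approximation.

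## I. Introduction

The standard cosmological model needs two periods of accelerated expansion, and general relativity (GR) attributes both to matter components of unknown origin. This has motivated theories in which non-Riemannian geometry plays a dynamical role. One of them is $f(Q,T)$ gravity [1], whose Lagrangian depends on the non-metricity scalar $Q$ and on the trace $T$ of the energy-momentum tensor. In its Weyl-type version [2] the non-metricity is fixed by a vector, and a Lagrange multiplier $\lambda$ sets the total scalar curvature to zero.

Schrödinger's connection [3] has non-metricity but preserves lengths along autoparallels, and it has been studied again in recent years [4–6]. Ming, Chaudhary, Liang, Zhang and Harko [7] used it to build Schrödinger-type $f(Q,T)$ gravity. They obtained the Friedmann equations, studied inflation for $f=\alpha Q$, and fitted a model linear in $Q$ and $T$ to late-time data. They concluded that the theory can describe both epochs. Their analysis concerns the background only, and we know of no later study of the perturbations.

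In the present work we ask which histories the theory produces when it has no ghost or gradient instability. For smooth solutions we obtain sharp restrictions that hold for every $f$ (Theorem 1). For the linear model we find a class of oscillating solutions that reproduce the standard history, with analytic error bounds (Theorems 3 and 4). Theorem 2 shows that their lack of smoothness is necessary for separable $f$.

Several of our tools are known. Integrating out a vector distortion gives a Brans–Dicke theory [8], and perturbations of scalar-vector-tensor actions are treated in [9]. Damour and Nordtvedt [10] found an attraction to GR at a smooth minimum of the matter coupling, where the Brans–Dicke function $\omega$ diverges. Our attractor lies instead at $2\omega+3=0$. Järv, Kuusk and Saal [11] noted that $\dot H$ diverges there and that this value cannot be crossed. We show that solutions rebound from it. Rapid oscillations of $G$ were studied in [12], and the averaging of oscillations in power-law and non-convex potentials in [13].

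The paper is organized as follows. Section II gives the field equations and the stability conditions. Section III treats smooth solutions, and Section IV the linear model. We discuss the results and their limits in Section V. The longer derivations are in Appendices A–C.

## II. Schrödinger-type $f(Q,T)$ gravity

### A. Geometry and action

The connection of [7] is fixed by a vector $\pi_\mu$. With $A_\mu=\tfrac32\pi_\mu$, its non-metricity scalar and scalar curvature are

$$Q=-A_\mu A^\mu,\qquad R=\mathring R+3\mathring\nabla_\mu A^\mu+Q ,$$

where a ring denotes Levi-Civita quantities. We describe matter as a barotropic fluid with $\mathcal L_m=p(X)$ and $X=\sqrt{-(\partial\theta)^2}$. Then $\rho+p=Xp_X$, and $T$ is a function of $X$. After an integration by parts, the action of [7] is

$$S=\int d^4x\sqrt{-g}\Big[\lambda\mathring R-3A^\mu\partial_\mu\lambda+\lambda Q-\tfrac19A_{\mu\nu}A^{\mu\nu}+F(Q,X)\Big],\tag{1}$$

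where $A_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $F=\kappa^2f(Q,T)+\tfrac29m^2Q+p$. We define

$$\sigma=F_Q,\qquad W=XF_X,\qquad G=\frac1{16\pi\lambda}.$$

### B. Evolution in a flat FLRW metric

For $ds^2=-dt^2+a^2d\mathbf x^2$ and $A_\mu=(A,0,0,0)$ we have $Q=A^2$. Varying $A$, $\lambda$ and the metric gives

$$3\dot\lambda=-2(\lambda+\sigma)A,\tag{2}$$

$$\dot A+3HA-\tfrac13A^2=2\dot H+4H^2,\tag{3}$$

$$6\lambda H^2+6H\dot\lambda+\lambda A^2=W-F,\tag{4}$$

$$2\ddot\lambda+4\lambda\dot H-2H\dot\lambda+3A\dot\lambda+W=0.\tag{5}$$

These are Eqs. (23)–(26) of [7], rearranged. That paper uses the customary prescription for $\delta T/\delta g^{\mu\nu}$ (see [14]), which gives $W=(1+2\kappa^2f_T)(\rho+p)$. For separable $f=f_1(Q)+f_2(T)$ the difference amounts to a redefinition of the fluid, as in [15]. Our results for general $f$ use only $W\ge0$, so they hold with either prescription.

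For $f_T=0$, differentiating (4) and using (2), (3) and (5) gives

$$\dot\rho=-3HW=-3H(\rho+p).\tag{6}$$

Hence the model $f=\alpha Q$ cannot create radiation from geometry, contrary to the interpretation in [7].

It is convenient to introduce

$$u=\frac{\dot G}{G},\quad v=u-A=\frac{2\sigma-\lambda}{3\lambda}A,\quad B=2H-u,\quad \zeta=B+v,\quad D=\frac{W}{2\lambda},\tag{7}$$

where the second form of $v$ follows from (2). Equations (5) and (3) become

$$\dot B=-\tfrac12uB-\tfrac32uv-D,\qquad \dot\zeta=\tfrac16A^2-\tfrac12A\zeta-\zeta^2.\tag{8}$$

The function $f$ does not appear explicitly in them.

### C. Absence of ghosts and gradient instabilities

The tensor modes have kinetic coefficient $\lambda$ and unit speed. The transverse vector modes have the Maxwell kinetic term. For the scalar modes write $\delta s=\delta\lambda/\lambda$ and $\delta A_i=\partial_i\chi$. Appendix A shows that at large wavenumber $k$, in conformal time,

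$$\begin{aligned}\frac{L_2}{a^2}={}&\tfrac32\lambda\big[(\delta s'+\chi')^2-k^2(\delta s+\chi)^2\big]+\tfrac12\mathcal K\chi'^2+2AF_{QX}\chi'\delta\theta'+\tfrac12F_{XX}\delta\theta'^2\\&-\tfrac12k^2\Big[(2\sigma-\lambda)\chi^2+\frac W{X^2}\delta\theta^2\Big],\end{aligned}\tag{9}$$

with $\mathcal K=2\sigma-\lambda+4QF_{QQ}$. We call a solution *healthy* if its kinetic and gradient matrices are positive. By (9), this holds if and only if

$$0<\lambda<2\sigma,\qquad W>0,\qquad F_{XX}>0,\qquad \mathcal KF_{XX}>4QF_{QX}^2.\tag{10}$$

In vacuum the conditions reduce to $0<\lambda<2\sigma$ and $\mathcal K>0$. Dust is included as the limit of zero sound speed.

The late-time fit of [7] uses the prior $\lambda_0/\kappa^2\in[-2,0]$, so its graviton is a ghost. Reversing the sign of the action would turn the vector into a ghost instead. The numerical inflationary solutions of [7] start from $\lambda=150\kappa^2$ with $\sigma<11\kappa^2$, and its other two inflationary examples also violate $0<\lambda<2\sigma$. Whether the theory has any healthy cosmology is therefore open.

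## III. Smooth cosmological evolution

### A. Bounds on inflation and on the running of $G$

Let $N=\ln(a/a_i)$. For $0\le\epsilon_0<2$, let $x_-<x_+$ be the roots of

$$q(x)=\tfrac13x^2-(3-\epsilon_0)x+2(2-\epsilon_0).$$

Since $q(2)=-\tfrac23$, we have $x_-<2<x_+$. Define

$$\nu=\frac{x_+-x_-}3,\qquad g(x)=\frac{x^2}{6(2-x)}-(2-x),\qquad \epsilon_*=\frac{6-\sqrt6}5\simeq0.710 .$$

The function $g$ increases on $(0,2)$ and vanishes at $2\epsilon_*$. The root $x_-$ decreases with $\epsilon_0$ and equals $2\epsilon_*$ at $\epsilon_0=\epsilon_*$.

**Theorem 1.** *Let $f$ be arbitrary. Consider a smooth solution with $0<\lambda<2\sigma$ and $W\ge0$, such that $H>0$ and $\epsilon\le\epsilon_0$ for $0\le N\le N_f$.*

*(a) Whenever the right-hand side is non-negative,*

$$\frac{d\ln G}{dN}>x_--\frac{3\nu}{e^{\nu N}-1}.\tag{11}$$

*(b) Suppose that $\epsilon_0<\epsilon_*$, and that $\dot G/G<2H$ at $N_f$ or at some later time. Then for every $x_1\in(2\epsilon_*,x_-)$, with $g_1=g(x_1)$ and $c_1=1+x_1$,*

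$$N_f\le\frac1\nu\ln\frac{x_+-x_1}{x_--x_1}+\frac{\ln(c_1/g_1)}{c_1-g_1}.\tag{12}$$

*Proof.* For $x=A/H$, Eq. (3) reads

$$\frac{dx}{dN}=\tfrac13x^2-3x+4-\epsilon(2-x).$$

Thus $dx/dN\ge q(x)$ whenever $x<2$. The right-hand side of (11), which we call $\underline x(N)$, solves $d\underline x/dN=q(\underline x)$. It starts from $-\infty$ and stays below $2$. By comparison, $x>\underline x$. If $A>0$, then (7) gives $u>A$. This proves (a).

By (7), $u$ and $v$ both have the sign of $A$. The first equation in (8) then shows that $B/\sqrt\lambda$ never increases. Under the hypothesis of (b), it follows that $B>0$ on $[0,N_f]$.

The first term in (12) is the value $N_1$ at which $\underline x=x_1$. For $N>N_1$ we have $x>x_1$, $v>0$ and $\zeta=H(2-x)>B>0$. Hence $\xi=v/\zeta$ lies in $(0,1)$. Equations (8) with $D\ge0$ give

$$\dot\xi\ge\xi\Big(\tfrac32A+\tfrac12\zeta+\zeta\xi\Big)+(1-\xi)\Big(\frac{A^2}{6\zeta}-\zeta\Big).$$

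Dropping the term $\zeta\xi^2$ and dividing by $H$, we obtain

$$\frac{d\xi}{dN}\ge\xi(1+x)+(1-\xi)g(x)\ge g_1+(c_1-g_1)\xi .$$

So $\xi$ would reach $1$ within the number of e-folds given by the second term in (12). ∎

The hypothesis $\dot G/G<2H$ holds in any standard radiation or matter era.

- For $\epsilon_0=0.1$ we have $x_-=1.607$ and $x_+=7.093$. The choice $x_1=3/2$ gives $g_1=1/4$ and $N_f<3.2$.
- For $\epsilon_0=1/2$ we have $x_-=3/2$ and $x_+=6$. The choice $x_1=1.46$ gives $N_f<4.5$.
- For $\epsilon_0=3/2$ we have $x_-=(9-\sqrt{33})/4\simeq0.814$. The ΛCDM expansion has $\epsilon\le3/2$ for $1+z\le12$, so (11) gives $\dot G/G>0.5H_0\simeq3\times10^{-11}\,\mathrm{yr}^{-1}$ today.

For comparison, lunar laser ranging limits the variation of the locally measured constant to about $10^{-13}\,\mathrm{yr}^{-1}$ [16].

### B. Exact self-accelerating solutions

The constants $\epsilon_*$ and $(9-\sqrt{33})/4$ cannot be improved. Take $m=0$ and $\kappa^2f=cQ^n$, and set

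$$a\propto t^{1/\epsilon},\qquad A=xH,\qquad \lambda\propto a^{-y},\qquad n=1+\frac y{2\epsilon},$$

where $\epsilon_*<\epsilon<2$ and $x$ is the root $x_-$ for $\epsilon_0=\epsilon$. Equation (3) holds. The ratio $\sigma/\lambda$ is constant, and we satisfy (2) by choosing $c$ so that $\sigma/\lambda=3y/(2x)-1$. Equation (5) gives

$$\frac D{H^2}=-\mathcal P(y),\qquad \mathcal P(y)=y^2+\big(1+\epsilon-\tfrac32x\big)y-2\epsilon .$$

The density defined by (4) scales as $a^{-y-2\epsilon}$ and obeys $\dot\rho=-3HW$. Hence $\rho=3W/(y+2\epsilon)$.

Since $x<2\epsilon$, we have $\mathcal P(x)=-\tfrac12(2-x)(2\epsilon-x)<0$, while $\mathcal P(2)=6-3x>0$. So $\mathcal P$ has a root $y\in(x,2)$. At this root $\rho=W=0$, $2\sigma>\lambda$ and $\mathcal K=2(2n-1)\sigma-\lambda>0$. We obtain an eternal, healthy vacuum solution with $\dot G/G<2H$.

As $\epsilon$ goes from $1$ to $\epsilon_*$, the exponent $n$ goes from $(5+\sqrt3)/4$ to $2$. Non-metricity alone therefore drives healthy acceleration $a\propto t^\beta$ for every $1<\beta<1+1/\sqrt6$. By Theorem 1(b), larger exponents are impossible for any $f$ when $\dot G/G<2H$.

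For $\epsilon=3/2$ and $y$ slightly above $x$, the same formulas give a healthy solution with a fluid $p=y\rho/3$. Its value of $d\ln G/dN$ is arbitrarily close to $(9-\sqrt{33})/4$.

### C. Absence of a smooth general relativistic limit

Theorem 1 assumes a pointwise bound on $\epsilon$. One might hope to evade it by smooth rapid oscillations around a GR solution. On such a solution $\lambda$ is constant, $B=2H$, and $D<B^2$ is equivalent to $\rho-3p>0$. The next result, proved in Appendix B, excludes this possibility for separable $f$.

**Theorem 2.** *On a fixed compact time interval, there is no sequence of smooth healthy solutions, each with its own separable $f$, for which $\lambda$, $B$ and $D$ converge uniformly to limits with $\lambda=\text{const}>0$, $B>0$ and $D<B^2$.*

## IV. From warm inflation to the late Universe in the linear model

### A. Rebound of the Lagrange multiplier

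We now take $f=\alpha Q$, with constant $\sigma=\kappa^2\alpha+\tfrac29m^2>0$. A constant term in $f$ is counted as vacuum energy. In terms of $C_\mu=A_\mu+\tfrac32\partial_\mu\ln(\lambda+\sigma)$, the Lagrangian is exactly

$$\lambda\mathring R+\frac{9(\partial\lambda)^2}{4(\lambda+\sigma)}-\tfrac19C_{\mu\nu}C^{\mu\nu}-(\lambda+\sigma)C_\mu C^\mu+\mathcal L_m .$$

It describes a Proca field, which vanishes on FLRW by (2), and a scalar-tensor theory with

$$2\omega+3=\frac{3(2\sigma-\lambda)}{2(\lambda+\sigma)}.$$

In the Weyl-type theory the same calculation gives $2\omega+3\propto1/(\lambda+\sigma)$, which has no zero. What follows thus distinguishes the Schrödinger connection from Weyl's.

We use units with $4\sigma=1$ and put $\ell=\lambda/2\sigma$. Then $8\pi G=1/\ell$, and the healthy region is $0<\ell<1$. Define $\tilde a=\sqrt\ell\,a$, $d\tau=\sqrt\ell\,dt$ and $\tilde H=\tilde a_\tau/\tilde a$. Define also an even function $\ell(\phi)$ by

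$$|\phi|=\int_\ell^1\sqrt{\frac{3(1-l)}{2(1+2l)}}\,\frac{dl}l=\frac{\sqrt2}3(1-\ell)^{3/2}\big[1+O(1-\ell)\big].\tag{13}$$

We allow any homogeneous matter described by finitely many variables $Y$, with smooth functions $\Phi$, $\rho$ and $p$ such that

$$\dot Y=\Phi(Y,a),\qquad a\,\partial_a\rho=-3(\rho+p),\qquad \Phi\cdot\partial_Y\rho=0 .$$

The last two relations express energy conservation. With $\Theta=\rho-3p$, the field equations become

$$3\tilde H^2=\tfrac12\phi_\tau^2+U,\qquad \phi_{\tau\tau}+3\tilde H\phi_\tau=-\partial_\phi U,\qquad Y_\tau=\frac\Phi{\sqrt\ell},\tag{14}$$

$$U=\ell^{-2}\rho\big(Y,\tilde a/\sqrt\ell\big),\qquad \partial_\ell U=-\frac\Theta{2\ell^3}.\tag{15}$$

For $\Theta>0$ the force pushes $\ell$ towards $1$, where $U$ has a cusp minimum of the form $|\phi|^{2/3}$.

Suppose that $\phi$ reaches zero at $t=t_c$ with $\phi_\tau\ne0$. Near that instant we can take $\phi$ as the independent variable. The only singular coefficient is $d\ell/d\phi=O(|\phi|^{-1/3})$, which is integrable, and the equations are Lipschitz in the unknowns. Carathéodory's theorem therefore gives a unique continuation. Along it, $\ell$ touches $1$ and returns to the healthy region, with $1-\ell\propto|t-t_c|^{2/3}$. We call this a *rebound*.

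The continuation solves the original equations in the sense of distributions. Equations (2) and (7) give

$$A=-\frac{3\dot\ell}{1+2\ell},\qquad v=\frac{1-\ell}{3\ell}A,\qquad B=2\sqrt\ell\,\tilde H .$$

Hence $A$, $u$ and $H$ are $O(|t-t_c|^{-1/3})$ and square integrable, while $B$ and $\zeta$ are continuous. The right-hand sides of (8) are integrable, so (8) holds across $t_c$ with no delta-function source.

Conversely, the absence of such a source requires $B$ to be continuous. By the first equation in (14), $|\phi_\tau|$ is then continuous. The rebound is thus the only continuation with $\ell\le1$.

The energy of the oscillation is

$$E=\tfrac12\phi_\tau^2+\Delta U,\qquad \Delta U=U(Y,\tilde a,\ell)-U(Y,\tilde a,1).$$

By (14), it satisfies

$$3\tilde H^2=\rho(Y,\tilde a)+E,\qquad E_\tau=-3\tilde H\phi_\tau^2+Y_\tau\cdot\partial_Y\Delta U+\tilde a_\tau\,\partial_{\tilde a}\Delta U .\tag{16}$$

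### B. Warm inflation and the subsequent eras

**Theorem 3.** *Let $(\bar Y,\bar a)(\tau)$ be an expanding flat FLRW solution of GR with $8\pi G=1$ and $\Theta>0$ on $[0,\tau_1]$. Consider a solution of the linear model with the same initial $(Y,\tilde a)$, with $\tilde H>0$, and with $\delta_0=(1-\ell+\phi_\tau^2)|_{\tau=0}>0$ sufficiently small. It exists on $[0,\tau_1]$ and satisfies $0<\ell<1$ except at finitely many rebounds. Moreover,*

$$|Y-\bar Y|+|a-\bar a|+|\tilde H-\bar H|+|1-\ell|+|t-\tau|\le C\delta_0,$$

*where $C$ is independent of $\delta_0$.*

*Proof.* Choose a compact neighbourhood of the GR trajectory, with $\ell$ close to $1$, on which $\Theta$ and $\rho$ have positive lower bounds. By (15), $\Delta U$ lies there between two positive multiples of $1-\ell$. Its derivatives with respect to $Y$ and $\tilde a$ are $O(1-\ell)$. Equation (16) then gives $|E_\tau|\le CE$, so that

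$$E(0)e^{-C\tau}\le E\le E(0)e^{C\tau}.$$

The lower bound keeps $|\phi_\tau|$ away from zero near $\phi=0$. All rebounds are therefore of the type described above, and they cannot accumulate.

The upper bound shows that $E$ and $1-\ell$ are $O(\delta_0)$. The equations for $Y_\tau$ and $\tilde a_\tau$ then differ from those of GR by $O(\delta_0)$. Gronwall's inequality gives the estimate and, for small $\delta_0$, keeps the solution inside the neighbourhood. ∎

Here $\lambda$, $B$ and $D$ converge uniformly as $\delta_0\to0$. This is exactly what Theorem 2 forbids for smooth solutions.

As an example, take an inflaton $\psi$ that decays into radiation at a rate $\Gamma$, as in warm inflation [17], together with dust and vacuum energy. Let $Y=(\psi,P,C_r)$, with

$$\dot\psi=\frac P{a^3},\qquad \dot P=-\Gamma P-a^3V'(\psi),\qquad \dot C_r=\frac{\Gamma P^2}{a^2},$$

$$\rho=\frac{P^2}{2a^6}+V+\frac{C_r}{a^4}+\frac{C_m}{a^3}+\rho_\Lambda .$$

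Choose $V=\tfrac12m_\psi^2\psi^2$ and $\Gamma\ge2m_\psi$. On an expanding GR solution the wedge $0\le-\dot\psi\le m_\psi\psi$ is invariant. Indeed, on its two edges we have, respectively, $\ddot\psi<0$ and

$$\frac d{dt}(\dot\psi+m_\psi\psi)=(3H+\Gamma-2m_\psi)m_\psi\psi>0 .$$

Inside the wedge $\Theta\ge4V-\dot\psi^2>0$. A single solution of the linear model therefore follows an arbitrarily long warm inflation and all later eras, up to any prescribed time. Theorem 1 does not apply, because $H$ is unbounded at the rebounds.

### C. The late Universe

For radiation, dust and vacuum energy we can control the entire future and drop the assumption of small initial data. Write

$$\bar\rho=\bar\rho_r+\bar\rho_m+\rho_\Lambda,\qquad \bar\Theta=\bar\rho_m+4\rho_\Lambda,$$

where $\bar\rho_r\propto\tilde a^{-4}$ and $\bar\rho_m\propto\tilde a^{-3}$. Then

$$\Delta U=\bar\rho_m(\ell^{-1/2}-1)+\rho_\Lambda(\ell^{-2}-1)\ge\tfrac12\bar\Theta(1-\ell).$$

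With $\delta=E/\bar\Theta$, we have exactly

$$0\le1-\ell\le2\delta,\qquad 3\tilde H^2=\bar\rho+\delta\,\bar\Theta,\qquad \bar\Theta\le4\bar\rho .\tag{17}$$

So $\delta$ controls both the variation of $G$ and the deviation from the ΛCDM Friedmann equation. We also define $\eta=\delta\sqrt{\bar\rho/\bar\Theta}$.

**Theorem 4.** *Let $\rho_\Lambda>0$. Every solution with $0<\ell<1$ and $\tilde H>0$ at some instant exists for all later times, with finitely many rebounds in each finite interval, and $\delta\to0$ and $\eta\to0$. There is an absolute constant $\eta_*>0$ such that, if $\eta_i\le\eta_*$ at $\tilde a=\tilde a_i$, then*

$$\delta=\delta_i\Big(\frac{\tilde a}{\tilde a_i}\Big)^{-3/2}\Big(\frac{\bar\Theta}{\bar\Theta_i}\Big)^{-1/4}\big[1+O(\eta_i)\big]\tag{18}$$

*uniformly for all $\tilde a\ge\tilde a_i$.*

The proof is given in Appendix C. The amplitude decays as $a^{-3/4}$ in the radiation and matter eras, and as $a^{-3/2}$ under vacuum domination. The gravitational constant tends to a value fixed by the action,

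$$G_\infty=\frac1{32\pi\left(\kappa^2\alpha+\tfrac29m^2\right)}.$$

### D. Comparison with ΛCDM

Light rays are the same in both conformal frames. The comoving distance is $\int d\tilde a/(\tilde a^2\tilde H)$, and $1+z=(\tilde a_0/\tilde a)\sqrt{\ell/\ell_0}$. By (17), on any bounded redshift range,

$$d_L(z)=d_L^{\Lambda\mathrm{CDM}}(z)+O\big(\delta_{\max}/H_0\big),$$

where $\delta_{\max}$ is the largest value of $\delta$ in that range and $H_0$ is the ΛCDM value. The model thus matches the ΛCDM distances to any prescribed accuracy.

A leading-order picture, which the proofs do not use, shows how the constraint $R=0$ is met. Over one oscillation we neglect the expansion. Then $d=1-\ell$ obeys $\dot d^2=2\bar\Theta(2\delta-d)/d$, which is the radial Kepler problem. Its solution is the cycloid

$$d=\delta(1-\cos\vartheta),\qquad t=\frac{\delta(\vartheta-\sin\vartheta)}{\sqrt{2\bar\Theta}},$$

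and the rebounds are its collisions. Since $A\simeq\dot d$, the time average of the non-metricity is $\langle Q\rangle=2\bar\Theta$. This is twice the Ricci scalar of the limiting GR metric, and it stays finite as $\delta\to0$.

## V. Discussions and final remarks

We have obtained the stability conditions of Schrödinger-type $f(Q,T)$ gravity and studied the cosmologies that obey them. The models of [7] lie outside the healthy region. Inside it, no choice of $f$ gives a long smooth slow-roll inflation with a standard exit, or a smooth ΛCDM expansion with constant $G$. Purely geometric acceleration does exist, up to the sharp limit $a\propto t^{1+1/\sqrt6}$, but $G$ then varies on the Hubble time scale.

The claim that the theory can describe both the early and the late Universe holds in a different form. The linear model approximates every flat GR history with $\rho-3p>0$, and it has ΛCDM as a global attractor. Its gravitational sector is healthy between the rebounds.

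These results have the following limits.

1. At a rebound the physical metric is only Hölder continuous and its curvature diverges, although $\tilde a(\tau)$ is $C^2$. Theorem 2 shows that smoothness must be given up for separable $f$. We have not proved this for non-separable $f$.
2. In Theorems 3 and 4 the acceleration comes from an inflaton or from the constant term in $f$.
3. Conditions (10) concern short wavelengths between rebounds. Fields oscillating in non-convex potentials generally develop inhomogeneities at finite wavelengths [18]. We expect the same for the small energy $E$, and we have not followed that process.
4. We have made no fit to data and no Solar System analysis. Although $G$ changes only by a fraction of order $\delta$, its instantaneous rate of change is of order $H_0$, with a period of order $\delta/H_0$. Local experiments should therefore bound $\delta$.

## Appendix A: Derivation of the quadratic action

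Put $e^s=\lambda/\lambda_0$ and $\tilde g_{\mu\nu}=e^sg_{\mu\nu}$. Up to a boundary term, the Lagrangian in (1) becomes

$$\lambda_0\Big[\tilde R-\tfrac32(\partial s)^2-3A^\mu\partial_\mu s-A_\mu A^\mu\Big]-\tfrac19A_{\mu\nu}A^{\mu\nu}+e^{-2s}F\big(e^s\tilde Q,e^{s/2}\tilde X\big),$$

with all contractions taken with $\tilde g$. The fields $s$, $A_\mu$ and $\theta$ are minimally coupled and carry at most one derivative. This gives the statements about tensor and vector modes.

For scalar modes we use the spatially flat gauge. The shift enters the quadratic action linearly. Its equation gives the lapse perturbation as a combination of $\delta s$, $\chi$ and $\delta\theta$ without derivatives. Substituting it produces no term with two derivatives, where $\delta A_0$ counts as one derivative. This gauge requires $\tilde H\neq0$, but the principal terms do not depend on $\tilde H$.

In conformal time, the derivative parts of the first- and second-order perturbations are

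$$\delta Q=\frac{2A\,\delta A_0}a,\quad \delta^{(2)}Q=\frac{\delta A_0^2-k^2\chi^2}{a^2},\quad \delta X=\frac{\delta\theta'}a,\quad \delta^{(2)}X=-\frac{k^2\delta\theta^2}{2a^2X}.$$

Hence

$$\begin{aligned}L_2={}&\tfrac29k^2(\chi'-\delta A_0)^2\\&+a^2\Big[\tfrac32\lambda\,\delta s'^2+3\lambda\,\delta A_0\delta s'+(\lambda+\sigma+2QF_{QQ})\delta A_0^2+2AF_{QX}\delta A_0\delta\theta'+\tfrac12F_{XX}\delta\theta'^2\Big]\\&-a^2k^2\Big[\tfrac32\lambda\,\delta s^2+3\lambda\chi\,\delta s+(\lambda+\sigma)\chi^2+\frac{F_X}{2X}\delta\theta^2\Big].\end{aligned}$$

The field $\delta A_0$ is auxiliary, and its equation gives $\delta A_0=\chi'$ up to terms suppressed by $k^{-2}$. Substituting and completing the squares gives (9). The gradient terms do not contain $\delta A_0$, so the condition $2\sigma>\lambda$ does not depend on this elimination.

## Appendix B: Proof of Theorem 2

Subtracting the two equations in (8) gives

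$$\dot v=\tfrac16A^2+Av+\tfrac12v^2-\tfrac32Bv-(B^2-D).\tag{B1}$$

For separable $f$, the function $\sigma$ depends only on $Q$, and (10) gives $\mathcal K>0$. Differentiating $3\lambda v=(2\sigma-\lambda)A$ and using (B1), we find

$$\frac{\mathcal K\dot A}{3\lambda}=-\tfrac16A^2-\tfrac13Av-\tfrac12v^2-\tfrac32Bv-(B^2-D).\tag{B2}$$

Suppose that the sequence exists. Far enough along it, $0<B\le C$ and $B^2-D\ge2c$ for fixed positive $c$ and $C$.

At a zero of $A$ we have $v=0$, so (B2) gives $\dot A<0$. Hence $A$ changes sign at most once. Passing to a subsequence, $A$ has a fixed sign on a fixed half $I$ of the interval. Since $v$ has the same sign,

$$\int_I(|A|+|v|)\,dt=|\Delta\ln\lambda|\to0 .$$

*Case $A\ge0$.* By (B2), $A$ decreases, so $A\to0$ uniformly on the second half of $I$. There, by (B1), $\dot v\le-c$ whenever $v$ is below a fixed small constant. The minimum of $v$ on the third quarter of $I$ tends to zero. So $v$ becomes negative before the end of $I$, which is a contradiction.

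*Case $A\le0$.* Now (B1) and $D\ge0$ give $\dot v\ge-C^2$. If $v(t)=-b$, then $v\le-b/2$ during the preceding time $b/(2C^2)$. Since $\int_I|v|\,dt\to0$, it follows that $v\to0$ uniformly on the second half of $I$.

There (B2) gives $\dot A<0$, so $|A|$ increases. Therefore $A\to0$ uniformly on the third quarter of $I$. On that quarter (B1) gives $\dot v\le-c$, which contradicts $v\to0$. ∎

## Appendix C: Proof of Theorem 4

In this appendix a prime denotes $d/d\ln\tilde a$.

**Global existence.** Equation (16) gives

$$E'=-3\phi_\tau^2-3\bar\rho_m(\ell^{-1/2}-1),\qquad\text{so}\qquad -6E\le E'\le0 .\tag{C1}$$

Thus $E$ is bounded above, and it has a positive lower bound on each finite interval. The inequality $\rho_\Lambda(\ell^{-2}-1)\le E$ bounds $\phi$. The rate $\tilde H$ lies between $\sqrt{\rho_\Lambda/3}$ and its initial value. As in Theorem 3, rebounds cannot accumulate. The solution exists for all later $\tau$, and $t\to\infty$ because $dt\ge d\tau$.

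**Convergence.** Since $E_\tau\le-3\tilde H\phi_\tau^2$, the integral $\int\phi_\tau^2d\tau$ is finite. We use the virial identity

$$(\phi\phi_\tau)_\tau=\phi_\tau^2-3\tilde H\phi\phi_\tau-\phi\,\partial_\phi U,\tag{C2}$$

which holds across the rebounds. By (13), the ratio $|\phi\,d\ell/d\phi|/(1-\ell)$ is continuous and positive, and it tends to $2/3$ at $\phi=0$. On the bounded range of $\phi$ we therefore have $\phi\,\partial_\phi U\ge c\,\Delta U$ for some $c>0$.

Integrating (C2) and using the Cauchy–Schwarz inequality gives $\int_0^\tau\Delta U\,d\tau\le C(1+\sqrt\tau)$. Hence $\int_0^\tau E\,d\tau=o(\tau)$. Since $E$ is monotone, $E\to0$. Because $\bar\Theta\ge4\rho_\Lambda$, both $\delta$ and $\eta$ tend to zero.

**Rate.** Assume that $\eta$ is small, and note that $\delta\le2\eta$. All constants below are absolute. Define

$$r=\frac{\phi_\tau^2}{2E},\qquad \gamma=-(\ln\bar\Theta)'=\frac{3\bar\rho_m}{\bar\Theta}\in[0,3],\qquad Z=\frac{\tilde H\phi\phi_\tau}E .$$

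From (13) and (17),

$$\phi=O(\delta^{3/2}),\qquad \phi\,\partial_\phi U=\tfrac23\Delta U\,[1+O(\delta)],\qquad 3\bar\rho_m(\ell^{-1/2}-1)=\gamma\,\Delta U\,[1+O(\delta)].$$

Together with $|\phi_\tau|\le\sqrt{2E}$, the first relation gives $Z=O(\eta)$. The quantities $(\ln\tilde H)'$, $(\ln E)'$ and $\gamma'=-\gamma(3-\gamma)$ are bounded. Equations (C1) and (C2) then give

$$(\ln E)'=-\gamma-(6-\gamma)r+O(\eta),\qquad Z'=\tfrac83\big(r-\tfrac14\big)+O(\eta).$$

Let $\mathcal I=E\,\tilde a^{3/2}\bar\Theta^{-3/4}=\delta\,\tilde a^{3/2}\bar\Theta^{1/4}$. All terms of order one cancel in the combination

$$\Big[\ln\mathcal I+\tfrac38(6-\gamma)Z\Big]'=O(\eta).\tag{C3}$$

The product $\bar\Theta\tilde a^3$ never decreases, and $\bar\rho/\bar\Theta$ never increases. As long as $\mathcal I\le2\mathcal I_i$, we therefore have

$$\eta\le2\eta_i(\tilde a/\tilde a_i)^{-3/4},\qquad \int\eta\,d\ln\tilde a\le\tfrac83\eta_i .$$

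Integrating (C3) gives $|\ln(\mathcal I/\mathcal I_i)|\le C\eta_i$. For small enough $\eta_*$ this is less than $\ln2$, so the assumption $\mathcal I\le2\mathcal I_i$ holds for all later times. This proves (18). ∎

## References

[1] Y. Xu, G. Li, T. Harko and S.-D. Liang, Eur. Phys. J. C **79**, 708 (2019).

[2] Y. Xu, T. Harko, S. Shahidi and S.-D. Liang, Eur. Phys. J. C **80**, 449 (2020), arXiv:2005.04025.

[3] E. Schrödinger, *Space-Time Structure* (Cambridge University Press, 1950).

[4] L. Ming, S.-D. Liang, H.-H. Zhang and T. Harko, Phys. Rev. D **109**, 024003 (2024).

[5] L. Csillag, A. Agashe and D. Iosifidis, Class. Quantum Grav. **41**, 235005 (2024).

[6] W.-Z. Liu, J.-Y. Wang, S.-D. Liang, H.-H. Zhang, T. Harko and L. Ming, arXiv:2607.18657.

[7] L. Ming, H. Chaudhary, S.-D. Liang, H.-H. Zhang and T. Harko, arXiv:2511.18866.

[8] J. Beltrán Jiménez and T. S. Koivisto, Phys. Lett. B **756**, 400 (2016), arXiv:1509.02476.

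[9] L. Heisenberg, R. Kase and S. Tsujikawa, arXiv:1805.01066; R. Kase and S. Tsujikawa, arXiv:1805.11919.

[10] T. Damour and K. Nordtvedt, Phys. Rev. Lett. **70**, 2217 (1993).

[11] L. Järv, P. Kuusk and M. Saal, Phys. Rev. D **78**, 083530 (2008), arXiv:0807.2159.

[12] F. S. Accetta and P. J. Steinhardt, Phys. Rev. Lett. **67**, 298 (1991); P. J. Steinhardt and C. M. Will, Phys. Rev. D **52**, 628 (1995).

[13] M. S. Turner, Phys. Rev. D **28**, 1243 (1983); T. Damour and V. F. Mukhanov, Phys. Rev. Lett. **80**, 3440 (1998).

[14] Z. Haghani, T. Harko and S. Shahidi, Phys. Dark Univ. **44**, 101448 (2024).

[15] S. B. Fisher and E. D. Carlson, Phys. Rev. D **100**, 064059 (2019).

[16] F. Hofmann and J. Müller, Class. Quantum Grav. **35**, 035015 (2018).

[17] A. Berera, Phys. Rev. Lett. **75**, 3218 (1995).

[18] M. C. Johnson and M. Kamionkowski, Phys. Rev. D **78**, 063010 (2008), arXiv:0805.1748.
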